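\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Spinning top and matrix Schr\"odinger operator]{Spinning top and matrix Schr\"odinger operator:\\ the spectrum from two conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Adler and Veselov that the matrix Schr\"odinger operator of the top in quadratic potential is self-adjoint and maximally finite-gap, with the spectrum given by a real form of the classical spectral curve. The maximal finite-gap property follows from one quadratic integral and does not use integrability. The spectral curve appears as the characteristic equation of a system with constant coefficients. The same reduction shows that the spectrum is a half-line and is purely absolutely continuous for every motion of the top.
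\end{abstract}

\maketitle

\section{Introduction}

A rigid body rotating in a Newtonian field with an arbitrary quadratic potential is an integrable system, as was found by Reyman \cite{Reyman} and Bogoyavlenskij \cite{Bogo}. Adler and Veselov \cite{AV} recognised its equations as a reduction of the matrix dressing chain of period one. This associates to each motion of the body the Schr\"odinger operator
\[
 L=-D_x^2+\Omega^2-\Omega'+P,
\]
where $\Omega$ is the angular velocity, $P$ is the matrix of the potential in the moving frame and $x$ is the time. Their main spectral result (Theorem 4 in the arXiv version of \cite{AV}) says that $L$ is self-adjoint, that all solutions of $L\psi=\lambda\psi$ are bounded for large $\lambda$, and that the spectrum is described by a real form of the spectral curve of the top. For earlier work on matrix potentials with finite-band spectra see Gesztesy and Sakhnovich \cite{GS}.

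The proof in \cite{AV} obtains from the Darboux transformation a first order operator commuting with $L$, determines which joint eigenfunctions are bounded, and counts them using the asymptotics of the spectral curve. To pass to arbitrary solutions one also needs to know that the joint eigenfunctions span all bounded solutions, and to treat multiple roots. These two points are not discussed there.

In this note we give a more direct proof. Boundedness at large energies needs none of the steps above: it is enough to check that
\[
 E=|\psi'+\Omega\psi|^2+\psi^\dagger(\lambda I-P)\psi
\]
does not depend on $x$. To find the whole spectrum, we replace the spectral parameter of the Lax pair by differentiation in a new variable. This identifies the solutions of $L\psi=\lambda\psi$ with those of a system with \emph{constant} coefficients, and a second conservation law compares their sizes. The argument treats all $\lambda\in\mathbb C$ and all motions at once, and uses only linear ordinary differential equations and Green's formula.

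Both devices have classical origins. The integral $E$ is a non-autonomous analogue of the energy of a linear gyroscopic system \cite{TT}; for quadratic integrals and stability of non-autonomous systems see Kozlov \cite{Kozlov}. Intertwining two operators by means of a Cauchy problem in two variables is the transmutation method of Delsarte and Lions (see \cite{Lions} and the review in \cite{Carroll}), and the estimate in a triangle is the usual energy estimate for hyperbolic systems \cite{CH}. From \cite{AV} we take the factorised form of $L$ and the check of its symmetry, both repeated below. Our second conservation law is a two-variable form of their identity for the norm of a joint eigenfunction.

The theorem is stated in Section 2 and proved in Sections 3 and 4. Section 5, which is not needed for the proof, adds the unitary equivalence of $L$ to an operator with constant coefficients. We finish with an example and two remarks.

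\section{The top and its Schr\"odinger operator}

Let $J=\diag(J_1,\dots,J_d)$ with $J_1\ge\dots\ge J_d>0$. The $d$-dimensional top in quadratic potential is the system
\begin{equation}\label{top}
 M'=[M,\Omega]-[P,J],\quad P'=[P,\Omega],\qquad M=J\Omega+\Omega J,
\end{equation}
for real matrices $\Omega(x)=-\Omega(x)^\top$ and $P(x)=P(x)^\top$. Since $[M,\Omega]=[J,\Omega^2]$, it can be written as
\begin{equation}\label{chain}
 J\Omega'+\Omega'J=[J,\Omega^2+P],\quad P'=[P,\Omega].
\end{equation}
These are the equations $CF'+F'C=[C,F^2+B]$, $B'=[B,F]$ of the period-one dressing chain of \cite{AV} with $(C,F,B)=(J,\Omega,P)$.

By the second equation the eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ of $P$ are constant. The energy $\tr J(P+\Omega\Omega^\top)$ is constant too, because $(\tr J\Omega^2)'=\tr\Omega M'=\tr\Omega[J,P]=\tr JP'$. Thus $P$ and $\Omega$ are bounded, and so is $\Omega'$ by (\ref{chain}). In particular, every solution is defined and smooth on the whole line.

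We will use the Lax pair of \cite{Bogo,Reyman},
\[
 \mathcal L=P+\mu M-\mu^2J^2,\qquad \mathcal A=\Omega-\mu J,\qquad \mu\in\mathbb C,
\]
and the Schr\"odinger operator
\begin{equation}\label{L}
 L=-D_x^2+U=(-D_x+\Omega)(D_x+\Omega)+P,\qquad U=\Omega^2-\Omega'+P.
\end{equation}
They satisfy two identities, polynomial in $\mu$:
\begin{equation}\label{lax}
 \mathcal L'=[\mathcal L,\mathcal A],\qquad \mathcal A^2-\mathcal A'=U-\mathcal L.
\end{equation}
Indeed, the first one consists of the equations (\ref{top}) and the identity $[M,J]=[\Omega,J^2]$. The second one follows from $\mathcal A^2=\Omega^2-\mu M+\mu^2J^2$.

By the Lax equation the real curve
\begin{equation}\label{curve}
 \Gamma:\quad \det(\mu^2J^2-\mu M-P+\lambda I)=0,\qquad \bar\mu=-\mu,\quad \bar\lambda=\lambda,
\end{equation}
is independent of $x$. Put $\mu=ik$, $M_0=M(0)$ and $P_0=P(0)$. Then $\Gamma$ is the union of $d$ branches $\lambda=h_j(k)$, where $h_1(k),\dots,h_d(k)$ are the eigenvalues, with multiplicities, of the Hermitian matrix
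\[
 H(k)=k^2J^2+ikM_0+P_0,\qquad k\in\mathbb R.
\]

For $\lambda\in\mathbb C$ let $m(\lambda)$ be the dimension of the space of solutions $\psi:\mathbb R\to\mathbb C^d$ of $L\psi=\lambda\psi$ which are bounded on $\mathbb R$. As in \cite{AV}, the \emph{spectrum} of $L$ is the set where $m(\lambda)>0$, and $L$ is \emph{maximally finite-gap} if $m(\lambda)=2d$ for all large positive $\lambda$. We write $\psi^\dagger=\bar\psi^\top$, and denote by $\mathcal H$ the space $L^2(\mathbb R,\mathbb C^d)$ with the scalar product $\int\varphi^\dagger J\psi\,dx$.

\begin{theorem}[Adler and Veselov]\label{main}
For every solution of (\ref{top}) the operator (\ref{L}) has the following properties.
\begin{enumerate}
\item[(i)] It is self-adjoint in $\mathcal H$, with the Sobolev space $W^{2,2}(\mathbb R,\mathbb C^d)$ as the domain.
\item[(ii)] It is maximally finite-gap: $m(\lambda)=2d$ for all $\lambda>\lambda_1$.
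\item[(iii)] Its spectrum is the projection of $\Gamma$ to the $\lambda$-axis, and the multiplicity is the number of pre-images on the branches of $\Gamma$: for every $\lambda\in\mathbb C$
\begin{equation}\label{mult}
 m(\lambda)=\#\{(j,k):\ 1\le j\le d,\ k\in\mathbb R,\ h_j(k)=\lambda\}.
\end{equation}
\end{enumerate}
\end{theorem}

\section{Quadratic integral and maximal finite-gap property}

\begin{proof}[Proof of (i)]
By (\ref{chain}) we have $JU-U^\top J=[J,\Omega^2+P]-J\Omega'-\Omega'J=0$. So $L$ differs from the self-adjoint operator $-D_x^2$ by a bounded symmetric operator in $\mathcal H$.
\end{proof}

\begin{proof}[Proof of (ii)]
For real $\lambda$ put $\chi=\psi'+\Omega\psi$ and $K=\lambda I-P$. By (\ref{L}) the equation $L\psi=\lambda\psi$ becomes
\[
 \psi'=\chi-\Omega\psi,\qquad \chi'=\Omega\chi-K\psi.
\]
Since $\Omega^\dagger=-\Omega$, $K^\dagger=K$ and $K'=[K,\Omega]$, we have
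\[
 (|\chi|^2)'=-2\re\chi^\dagger K\psi,\qquad (\psi^\dagger K\psi)'=2\re\chi^\dagger K\psi.
\]
Hence $E=|\chi|^2+\psi^\dagger K\psi$ is constant, and for $\lambda>\lambda_1$ every solution satisfies
\[
 |\psi(x)|^2\le \frac{E}{\lambda-\lambda_1}.\qedhere
\]
\end{proof}

\begin{remark}
The solutions with $\chi=0$ give the body frame, as in Theorem 2 of \cite{AV}. Let $\phi(x)\in SO(d)$ be the transition matrix from the fixed frame to the moving one, so that $\phi'=-\Omega\phi$, $\phi(0)=I$. Then $P=\phi P_0\phi^{-1}$, and (\ref{L}) gives $L\phi=\phi P_0$. Thus the principal axes of the potential, seen from the body, are eigenfunctions of $L$ with the eigenvalues $\lambda_1,\dots,\lambda_d$.
\end{remark}

\section{Reduction to constant coefficients and spectral curve}

Introduce a new variable $t$ and substitute $D_t$ for $\mu$ in the Lax pair:
\[
 \hat{\mathcal L}=P(x)+M(x)D_t-J^2D_t^2,\qquad \hat{\mathcal A}=\Omega(x)-JD_t.
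\]
The coefficients do not depend on $t$, so the identities (\ref{lax}) remain true. At $x=0$ the operator $\hat{\mathcal L}$ is
\begin{equation}\label{L0}
 L_0=-J^2D_t^2+M_0D_t+P_0,
\end{equation}
which has constant coefficients and the symbol $H(k)$. We connect $L_0$ with $L$ by the equation $u_x=-\hat{\mathcal A}u$ for a vector function $u(x,t)$, that is
\begin{equation}\label{transport}
 u_x=Ju_t-\Omega(x)u.
\end{equation}
Since $J$ is symmetric and $\Omega$ is skew-symmetric, its solutions obey the conservation law
\begin{equation}\label{cons}
 (|u|^2)_x=(u^\dagger Ju)_t.
\end{equation}

\begin{lemma}\label{lem}
Let $u$ be a smooth solution of (\ref{transport}) on $\mathbb R^2$. Then $Lu=\hat{\mathcal L}u$, and this function also solves (\ref{transport}). The restrictions $y(t)=u(0,t)$ and $\psi(x)=u(x,0)$ satisfy
\begin{equation}\label{ineq}
 \int_{-J_dR}^{J_dR}|y|^2\,dt\ \le\ \int_{-R}^{R}\psi^\dagger J\psi\,dx\ \le\ \int_{-J_1R}^{J_1R}|y|^2\,dt,\qquad R>0.
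\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from (\ref{lax}):
\[
 u_{xx}=(\hat{\mathcal A}^2-\hat{\mathcal A}')u=Uu-\hat{\mathcal L}u,\qquad
 (\hat{\mathcal L}u)_x=[\hat{\mathcal L},\hat{\mathcal A}]u-\hat{\mathcal L}\hat{\mathcal A}u=-\hat{\mathcal A}\hat{\mathcal L}u.
\]
By (\ref{cons}) the form $u^\dagger Ju\,dx+|u|^2dt$ is closed. Integrating it around the triangle with the vertices $(0,0)$, $(R,0)$, $(0,cR)$, we get
\[
 \int_0^R\psi^\dagger J\psi\,dx-\int_0^{cR}|y|^2\,dt=\int_0^R u^\dagger(J-cI)u\,\Big|_{t=c(R-x)}\,dx.
\]
Subtract the same identity with $-R$ in place of $R$. The resulting right hand side is non-negative for $c=J_d$ and non-positive for $c=J_1$, which is (\ref{ineq}).
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $\lambda\in\mathbb C$ and let $Y$ be the $2d$-dimensional space of solutions of $L_0y=\lambda y$. The functions $Xy$, where $y\in Y$ and $X$ is a constant matrix, span a finite-dimensional space $V$ invariant under $D_t$ and under constant matrices. So (\ref{transport}) is a linear ordinary differential equation for $u(x,\cdot)\in V$, and each $y\in Y$ determines a unique $V$-valued solution with $u(0,\cdot)=y$.

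By Lemma \ref{lem}, the function $Lu-\lambda u=\hat{\mathcal L}u-\lambda u$ is also a $V$-valued solution. It vanishes at $x=0$, and hence everywhere. Thus $\psi=u(\cdot,0)$ satisfies $L\psi=\lambda\psi$. Since
\[
 \psi(0)=y(0),\qquad \psi'(0)=Jy_t(0)-\Omega(0)y(0),
\]
the map $y\mapsto\psi$ is an isomorphism of $Y$ onto the space of all solutions of $L\psi=\lambda\psi$.

We claim that $\psi$ is bounded if and only if $y$ is a sum of solutions of the form $e^{ikt}v$ with $k\in\mathbb R$, $v\in\mathbb C^d$. Indeed, for such a solution uniqueness gives $u_t=iku$. So $u=e^{ikt}\psi(x)$, and $|\psi|$ is constant by (\ref{cons}). Conversely, if $\psi$ is bounded, then by (\ref{ineq}) $y$ lies in the subspace of $Y$ defined by
\[
 \int_{-R}^R|y|^2\,dt=O(R),\qquad R\to\infty.
\]
This subspace is invariant under shifts, hence under $D_t$, so it is spanned by root vectors $e^{\mu t}p(t)$ of $D_t$, where $p\ne0$ is a vector polynomial. Such a function satisfies the estimate only if $\re\mu=0$ and $p$ is constant, which proves the claim.

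Finally, $e^{ikt}v\in Y$ means that $H(k)v=\lambda v$. Therefore $m(\lambda)=\sum_{k\in\mathbb R}\dim\ker(H(k)-\lambda I)$, and this is (\ref{mult}) because $H(k)$ is Hermitian.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Spectral properties in the Hilbert space}

The potential $U$ need not be periodic, so one may ask whether the bounded solutions describe the spectrum of $L$ in the sense of operator theory. Lemma \ref{lem} answers this as well, with the help of two standard facts.

The first is that a linear system $u_s=\Lambda u_r+G(s,r)u$, with $\Lambda$ a constant real diagonal matrix and $G$ smooth on $\mathbb R^2$, has a unique smooth solution on $\mathbb R^2$ for any smooth data at $s=0$ (integration along characteristics, see \cite[Ch.~V]{CH}). The second is Rellich's theorem: for a Hermitian matrix depending polynomially on $k\in\mathbb R$, the eigenvalues and an orthonormal basis of eigenvectors can be chosen real-analytic on $\mathbb R$ (see \cite[Ch.~II, \S6]{Kato}).

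\begin{theorem}\label{unitary}
The operator $L$ in $\mathcal H$ is unitarily equivalent to the operator (\ref{L0}) in the standard space $L^2(\mathbb R,\mathbb C^d)$. Its spectrum is purely absolutely continuous, has multiplicity $m(\lambda)$ almost everywhere, and fills the half-line $[\lambda_*,\infty)$, where $\lambda_*=\min_{j,k}h_j(k)$.

For real $\lambda$ outside a finite set, $m(\lambda)$ is even, locally constant and equal to the number of purely imaginary roots $\mu$ of the determinant in (\ref{curve}), counted with multiplicities.
\end{theorem}

\begin{proof}
The first fact applies to (\ref{transport}) with either $x$ or $t$ in the role of $s$. Hence
\[
 T:\ u(0,\cdot)\mapsto u(\cdot,0)
\]
is a linear bijection of $C^\infty(\mathbb R,\mathbb C^d)$. Restricting the solution $Lu=\hat{\mathcal L}u$ to the two axes we get $LT=TL_0$.

Letting $R\to\infty$ in (\ref{ineq}) gives $\|Ty\|_{\mathcal H}=\|y\|_{L^2}$. Together with (\ref{ineq}) this shows that if $y$ is supported in $[-a,a]$, then $Ty$ is supported in $[-a/J_d,a/J_d]$, and if $Ty$ is supported in $[-a,a]$, then $y$ is supported in $[-J_1a,J_1a]$. So $T$ maps $C_0^\infty$ isometrically onto $C_0^\infty$. This space is a core for both $L_0$ and $L$, since their graph norms are equivalent to the $W^{2,2}$-norm. The unitary equivalence follows.

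The Fourier transform takes $L_0$ to multiplication by $H(k)$. Choose analytic eigenvalues $h_j(k)$ and orthonormal eigenvectors $v_j(k)$. Then $L$ is equivalent to the direct sum of the operators of multiplication by $h_j$ in $L^2(\mathbb R)$. Since
\[
 h_j'(k)=v_j^\dagger(2kJ^2+iM_0)v_j\to\pm\infty\quad\text{as}\quad k\to\pm\infty,
\]
each $h_j$ has finitely many critical points and tends to $+\infty$ in both directions. Taking $\lambda=h_j(k)$ as a new variable on each interval of monotonicity, we see that the spectrum is $[\lambda_*,\infty)$ and is absolutely continuous with the multiplicity (\ref{mult}).

If $\lambda$ is not a critical value of any $h_j$, then the real zeros of each function $\lambda-h_j(k)$ are simple, and their number is even and locally constant in $\lambda$. The last claim now follows from $\det(\lambda I-H(k))=\prod_j(\lambda-h_j(k))$.
\end{proof}

In particular, the spectrum consists of finitely many bands of constant even multiplicity, and on $(\lambda_1,\infty)$ it is absolutely continuous of multiplicity $2d$.

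\section{Explicit example: spherical top}

When $J=I$, the matrix $\Omega$ is constant and the solution of (\ref{transport}) is $u=e^{-x\Omega}y(x+t)$. So $T$ is just the rotation $e^{-x\Omega}$. In two dimensions take
\[
 \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 P_0=\begin{pmatrix}a&0\\0&-a\end{pmatrix},\quad a>0.
\]
Then
\[
 U=a\begin{pmatrix}\cos2x&\sin2x\\ \sin2x&-\cos2x\end{pmatrix}-I,\qquad
 h_{1,2}(k)=k^2\pm\sqrt{a^2+4k^2}.
\]
Up to a shift, this is the Mathieu-like potential which is solved in \cite{AV} by the same rotation. The operator $T$ extends that substitution to an arbitrary top.

At $\lambda=\lambda_1=a$ the characteristic equation is $k^2(k^2-2a-4)=0$. All four roots $\mu=ik$ are purely imaginary, but (\ref{mult}) gives $m(a)=3$. Thus the inequality $\lambda>\lambda_1$ in Theorem \ref{main} has to be strict, and the finite exceptional set in Theorem \ref{unitary} cannot be omitted.

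\section{Concluding remarks}

The proof of part (ii) of Theorem \ref{main} uses only the kinematic equation $P'=[P,\Omega]$. All solutions of $L\psi=\lambda\psi$ with $\lambda>\lambda_1$ are therefore bounded for any smooth rotation of the body, whether or not it obeys the laws of dynamics. The dynamical equation in (\ref{top}) is exactly the condition $JU=U^\top J$ that $L$ be symmetric.

We have not used the integration of (\ref{top}) in theta functions, or any regularity of the spectral curve. Both theorems hold equally for separatrix motions, for coinciding $J_i$, and for singular or reducible curves.

\begin{thebibliography}{99}

\bibitem{AV} V.E. Adler, A.P. Veselov, \emph{Spinning top in quadratic potential and matrix dressing chain.} Regul. Chaotic Dyn. {\bf 30}:4 (2025), 464--480; arXiv:2504.16701.

\bibitem{Bogo} O.I. Bogoyavlenskij, \emph{New integrable problem of classical mechanics.} Comm. Math. Phys. {\bf 94} (1984), 255--269.

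\bibitem{Carroll} R. Carroll, \emph{Remarks on quantum transmutation.} arXiv:math/0101072.

\bibitem{CH} R. Courant, D. Hilbert, \emph{Methods of Mathematical Physics. Vol. II.} Interscience, New York, 1962.

\bibitem{GS} F. Gesztesy, L.A. Sakhnovich, \emph{A class of matrix-valued Schr\"odinger operators with prescribed finite-band spectra.} arXiv:math/0112132.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators.} 2nd edition, Springer, Berlin, 1976.

\bibitem{Kozlov} V.V. Kozlov, \emph{On linear nonautonomous systems of differential equations with a quadratic integral.} Differ. Uravn. {\bf 57}:2 (2021), 187--195 (in Russian).

\bibitem{Lions} J.-L. Lions, \emph{Op\'erateurs de Delsarte et probl\`emes mixtes.} Bull. Soc. Math. France {\bf 84} (1956), 9--95.

\bibitem{Reyman} A.G. Reyman, \emph{Integrable Hamiltonian systems connected with graded Lie algebras.} Zap. Nauchn. Sem. LOMI {\bf 95} (1980), 3--54 (in Russian).

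\bibitem{TT} W. Thomson, P.G. Tait, \emph{Treatise on Natural Philosophy. Vol. 1.} Clarendon Press, Oxford, 1867.

\end{thebibliography}

\end{document}
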